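\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Capturing the Shape of a Point Set in Space: Cubically Many Ways to Stab or Avoid Unit Balls}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Cubically Many Ways to Stab or Avoid Unit Balls}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Line transversals, unit balls, smallest enclosing cylinder, lower bounds}

\begin{document}

\maketitle

\begin{abstract}
An elongated group of points can be summarized by a line segment that comes within distance $r$ of every point. Such a \emph{representative} segment lies on a line that stabs a set of congruent balls. In the plane, these lines form a space of linear complexity. In three dimensions, an upper bound of $O(n^{3+\eps})$ has been known since the 1990s, but the cubic lower bound needs balls of very different sizes. In this paper, we close the gap for congruent balls, up to the factor $n^\eps$. We construct $n$ unit balls whose stabbing lines form $\Omega(n^3)$ connected components. Hence $n$ points can have $\Omega(n^3)$ locally shortest representative segments and $\Omega(n^3)$ locally thinnest enclosing cylinders. The same construction settles the complementary problem: the lines that avoid $n$ pairwise disjoint unit balls can form $\Omega(n^3)$ components. Additionally, we obtain $\Omega(n^{\lfloor 3(d-1)/2\rfloor})$ components of stabbing lines in $\R^d$, and a conditional lower bound for deciding whether a representative segment exists.
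\end{abstract}

\section{Introduction}

A large group of points is easier to display and to analyze once it is replaced by a simple shape. For a group that is stretched in one direction, van Beusekom et al.~\cite{beusekom} use a line segment. They call a segment \emph{representative} of a point set $P$ if no point of $P$ is farther than a given radius $r$ from it, and they look for the shortest one. Their setting is the plane. Flocks of birds, schools of fish and scanned pipes are three-dimensional, however, so it is natural to ask what happens to this model in space.

A segment is representative exactly if it meets all balls of radius $r$ around the points. Its supporting line is therefore a \emph{transversal} of $n$ congruent balls or, equivalently, the axis of a cylinder of radius $r$ that encloses $P$. The known exact algorithms explore a space of such placements, so their running time depends on its complexity, that is, on its number of faces.

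In the plane this complexity is small. The problem of placing a segment of given length was studied by Imai et al.~\cite{imai} and by Agarwal et al.~\cite{aest}, and Efrat and Sharir~\cite{efrat} solved it in $O(n^{1+\eps})$ time, for any $\eps>0$. Van Beusekom et al.~\cite{beusekom} find the shortest representative segment in $O(n\log^3 n)$ time. They rotate through the feasible orientations, which form $O(n)$ intervals. In $\R^3$, Sch\"omer et al.~\cite{schoemer} compute the thinnest enclosing cylinder in $O(n^4\log^{O(1)}n)$ time. Agarwal, Aronov and Sharir~\cite{aas} improved this to $O(n^{3+\eps})$, by proving that the transversals of $n$ balls have complexity $O(n^{3+\eps})$. They also gave a lower bound of $\Omega(n^3)$, but with balls of very different sizes, which do not arise when we fit a line to points. For congruent balls, the best lower bound has to our knowledge remained quadratic.

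The same gap exists for the lines that \emph{avoid} $n$ balls, which arise in visibility and motion planning. Agarwal et al.~\cite{aaks} proved an upper bound of $O(n^{3+\eps})$ for unit balls, and Rubin~\cite{rubin} extended it to arbitrary radii. Glisse and Lazard~\cite{glisse} gave a lower bound of $\Omega(n^3)$, again with balls of different sizes.

In this paper we show that congruence does not help in either problem. For every $m$ we construct $4m+2$ unit balls whose transversals form at least $m^3$ connected components, and $4m+2$ pairwise disjoint unit balls whose avoiding lines form at least $m^3$ components. Each of these components gives a line tangent to four balls, and the constructions survive small perturbations. Both upper bounds are thus tight up to the factor $n^\eps$, already for the number of components. In particular, the feasible orientations of a representative segment have only two degrees of freedom, yet they can fall apart into cubically many pieces. Any algorithm that visits all of them, as the planar rotation does, needs cubic time.

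We add two results that we do not know to be tight. In $\R^d$, the transversals of $n$ unit balls can have $\Omega(n^{\lfloor 3(d-1)/2\rfloor})$ components. Moreover, under the Strong Exponential Time Hypothesis, the existence of a representative segment cannot be decided in $O(n^{d-1-\eps})$ time.

\subparagraph{Related work.}
Koltun and Sharir~\cite{koltun} extended the near-cubic upper bound for transversals to convex sets of constant description complexity. Pairwise disjoint unit balls have only a constant number of components of transversals~\cite{cheong,holmsen}, so the balls in our first construction must overlap. The thinnest enclosing cylinder can be approximated within any constant factor in linear time~\cite{chan}. Like the earlier cubic constructions~\cite{aas,glisse}, ours combines structures that live on different scales, but we obtain the scales from small angles instead of small radii. Our construction also traverses one convex chain many times, as happens in the deformed products of Amenta and Ziegler~\cite{amenta}.

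The conditional lower bound is assembled from known ideas. Symmetric point sets were used to show that stabbing unit balls is hard in unbounded dimension~\cite{giannopoulos,megiddo}, and cylinders whose axis passes through a fixed point were studied in~\cite{follert}. Covering by strips is a standard source of quadratic hardness~\cite{gajentaan}, and Chinese remaindering was used for geometric lower bounds by Chen~\cite{chen}. See~\cite{fischer} for recent work on the hardness of geometric problems.

\section{Counting Representative Segments}\label{sec:counting}

By scaling we may assume that $r=1$. For a finite set $P\subset\R^d$, let $\T(P)$ be the set of lines within distance $1$ of all points of $P$. This set is compact and semialgebraic, so it has finitely many connected components. We first show that these components are determined by the orientations alone. We then describe a system of quadratic inequalities with many components, and finally we place points that impose this system on a line.

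\subsection{Fixed orientation}

Fix an orientation and project $P$ onto the orthogonal hyperplane. The transversals with this orientation correspond to the common points of the unit balls around the projections, so they form a convex set. This has the following consequences.

\begin{lemma}\label{lem:orientation}
Suppose that $\T(P)$ has $N\geq 2$ components. Then the set of orientations of its lines has $N$ components. Each component of $\T(P)$ contains the supporting line of a locally shortest representative segment, and the axis of a locally thinnest enclosing cylinder.
\end{lemma}
\begin{proof}
By convexity, two parallel transversals lie in the same component. The components therefore map to $N$ pairwise disjoint, compact and connected sets of orientations, which proves the first claim.

No point is within distance $1$ of all of $P$, since otherwise every orientation would occur and $N=1$. Hence every representative segment has a supporting line, which depends continuously on the segment. The representative segments whose line lies in a given component $K$ form a non-empty set that is open and closed among all representative segments. Its members of length at most any given bound form a compact set. So it has a shortest member, which is locally shortest.

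Finally, let $\ell\in K$ minimize $\max_{p\in P}\dist(p,\ell)$ over $K$. A line sufficiently close to $\ell$ either lies in $K$ or has distance more than $1$ to some point. Thus $\ell$ is a local minimum.
\end{proof}

\subsection{Rotation}\label{sec:rotation}

We now let the orientation vary, with the aim of proving the following theorem.

\begin{theorem}\label{thm:main}
For every integer $m\geq1$ and every $L>0$ there is a set $P$ of $4m+2$ points in $\R^3$ such that $\T(P)$ has $m^3$ distinct components with the following property. Each contains a line that is tangent to exactly four of the unit balls around $P$ and that supports a representative segment of length less than $L$. The same holds for every sufficiently small perturbation of $P$.
\end{theorem}

We describe a nearly vertical line by four variables. Roughly, $x$ and $w$ give its position, and $s$ and $t$ give its orientation; the exact correspondence follows in Section~\ref{sec:placing}. A \emph{constraint} is a smooth function of the variables, and a point is \emph{feasible} if no constraint is positive there. Write $u_j=s-5mj$. We use three types of constraints, $4m+2$ in total:
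\begin{align*}
A_l &= 2lw-l^2+\tfrac19-x, && l=0,\dots,m;\\
B_j^{\pm} &= x-u_j^2\pm 2m(w-u_j), && j=1,\dots,m;\\
C_i &= w-(t-3mi)^2, && i=0,\dots,m.
\end{align*}

Each type contributes a factor $m$. The constraints $A_l$ keep the point $(w,x)$ above a convex chain that weaves around the parabola $x=w^2$ (see Figure~\ref{fig:chain}). The pair $B_j^\pm$ keeps it in the wedge
\begin{equation}\label{eq:wedge}
x\leq u_j^2-2m\,|w-u_j|.
\end{equation}
As $s$ grows, the apex $(u_j,u_j^2)$ of this wedge travels along the parabola and rises above the chain $m$ times. The $m$ wedges do so one after another, which gives $m^2$ separate feasible ranges for $s$. Finally, the constraints $C_i$ cut each of the resulting pieces into $m$ parts along the $t$-axis.

\begin{figure}
\centering
\begin{tikzpicture}[x=4cm,y=1.3cm]
\fill[gray!20] (-0.3,0.111)--(0.5,0.111)--(1.5,2.111)--(1.7,2.911)--(-0.3,2.911)--cycle;
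\draw[thick] (-0.3,0.111)--(0.5,0.111)--(1.5,2.111)--(1.7,2.911);
\draw[dashed,domain=-0.3:1.7,smooth] plot (\x,{(\x)*(\x)});
\draw[blue,thick] (0.3,-0.55)--(0.5,0.25)--(0.7,-0.55);
\draw[red,thick] (0.8,0.2)--(1,1)--(1.2,0.2);
\node at (0.35,1.9) {all $A_l\leq 0$};
\end{tikzpicture}
\caption{The chain and the parabola (dashed) in the $(w,x)$-plane. A wedge meets the gray region when $u_j=1/2$ (blue), but not when $u_j=1$ (red).}
\label{fig:chain}
\end{figure}

To make this precise, consider any finite system of constraints in $D$ variables. A \emph{vertex} is a feasible point at which exactly $D$ constraints vanish, and their gradients are linearly independent. A \emph{cage} is a compact box that has a vertex in its interior and no feasible point on its boundary. For $0\leq i,l<m$ and $1\leq j\leq m$, let $Q_{ijl}$ be the box given by
\[
0\leq x\leq m^2+1,\qquad 0\leq w\leq 2m,\qquad l\leq u_j\leq l+1,\qquad 3mi\leq t\leq 3m(i+1).
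\]
These $m^3$ boxes have pairwise disjoint interiors. The next two lemmata show that they are cages.

\begin{lemma}\label{lem:boundary}
No point on the boundary of $Q_{ijl}$ is feasible.
\end{lemma}
\begin{proof}
Consider a feasible point in $Q_{ijl}$, and write $u=u_j\in[0,m]$. We show that none of the four coordinates is at an end of its range.

From $A_0\leq0$ and~\eqref{eq:wedge} we get $\frac19\leq x\leq u^2\leq m^2$. This settles $x$, and it shows that $u>0$. Since $x>0$, inequality~\eqref{eq:wedge} also gives $2m|w-u|<u^2\leq mu$. Hence $0<u/2<w<3u/2<2m$, which settles $w$.

Suppose that $u$ is an integer $k\in\{0,\dots,m\}$. Since $0\leq k\leq m$, inequality~\eqref{eq:wedge} implies
\[
x\leq k^2+2k(w-k)=2kw-k^2 .
\]
Then $A_k\geq\frac19$, a contradiction. Finally, if $t=3mk$ for some $k\in\{0,\dots,m\}$, then $C_k=w>0$, which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:vertex}
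The interior of $Q_{ijl}$ contains a vertex.
\end{lemma}
\begin{proof}
Take the point with
\[
w=u_j=l+\tfrac13,\qquad x=w^2,\qquad t=3mi+\sqrt w .
\]
We have $0<w<m$ and $\sqrt w<m$, so this point is interior to $Q_{ijl}$. We evaluate the constraints.
\begin{itemize}
\item We have $A_k=\frac19-(w-k)^2$. This is zero for $k=l$ and negative otherwise.
\item Both $B_j^+$ and $B_j^-$ vanish. For $k\neq j$, put $\Delta=u_k-w$, so that $|\Delta|\geq5m$. Then $B_k^\pm=-\Delta^2-2w\Delta\mp2m\Delta\leq-|\Delta|\,(|\Delta|-4m)<0$.
\item We have $C_i=0$. For $k\neq i$ we have $|t-3mk|\geq3m-\sqrt w>\sqrt w$, so $C_k<0$.
\end{itemize}
The point is thus feasible, and exactly four constraints vanish. In the order $(x,w,s,t)$, their gradients are
\[
(-1,\,2l,\,0,\,0),\qquad (1,\,\pm2m,\,-2w\mp2m,\,0),\qquad (0,\,1,\,0,\,-2\sqrt w).
\]
Let $(\dot x,\dot w,\dot s,\dot t)$ be orthogonal to all four. The middle two give $\dot s=\dot w$ and $\dot x=2w\dot w$, while the first gives $\dot x=2l\dot w$. As $w\neq l$, we get $\dot x=\dot w=\dot s=0$, and then $\dot t=0$ by the last. So the gradients are independent.
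\end{proof}

Unit balls realize our constraints only approximately, so we need cages to be stable.

\begin{lemma}\label{lem:stable}
A cage $Q$ remains a cage if the constraints and their first derivatives change sufficiently little on $Q$. The interior of a cage contains a whole component of the feasible set, and a whole component of the set where all constraints are negative.
\end{lemma}
\begin{proof}
The maximum of the constraints is positive on the compact boundary of $Q$, and remains so after a small change. The $D$ constraints that vanish at the vertex define a map to $\R^D$ with an invertible derivative. By the inverse function theorem, a slightly changed map still has a nearby zero with an invertible derivative. The other constraints remain negative there, so this zero is a vertex.

Since the gradients at a vertex are independent, there are points arbitrarily close to it at which all constraints are negative. So both sets meet the interior of $Q$. Neither meets the boundary, and the second claim follows.
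\end{proof}

\subsection{Placing the points}\label{sec:placing}

A point near the unit sphere comes closer to a line through the origin when the line tilts towards it, and this effect is quadratic in the angle. So a point cannot impose a constraint that, like $A_l$, is independent of the orientation. We resolve this by letting the whole chain move as the line tilts. Put
\[
X=2x-s^2 .
\]

\begin{lemma}\label{lem:form}
Up to a positive factor, each constraint has one of the forms
\[
f=\sigma X+\kappa w+e-(s-c)^2 \qquad\text{and}\qquad g=\sigma w+e-(t-c)^2,
\]
where $\sigma\in\{-1,1\}$, and $\kappa$, $e$ and $c$ are constants.
\end{lemma}
\begin{proof}
The constraints $C_i$ have the second form, with $\sigma=1$ and $e=0$. For the others we substitute $2x=X+s^2$. With $b=5mj\mp m$ we have $u_j^2\pm2mu_j=(s-b)^2-m^2$, and we obtain
\begin{align*}
2A_l&=-X+4lw-2l^2+\tfrac29-s^2,\\
2B_j^\pm&=X\pm4mw+2m^2+2b^2-(s-2b)^2.\qedhere
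\end{align*}
\end{proof}

From now on $m$ is fixed, and $\delta>0$ is a small parameter. By $O(\delta^k)$ we mean $\delta^k$ times a function that is smooth in $\delta$ and the variables, also at $\delta=0$. In particular, a term $O(\delta)$ tends to zero together with its derivatives in the variables, uniformly on our boxes.

We associate with $(x,w,s,t)$ the line $\ell$ through the point $a$ with direction $v$, where
\begin{equation}\label{eq:line}
a=\bigl(-\tfrac12\delta^6X,\ -\tfrac12\delta^4w,\ 0\bigr),\qquad v=\bigl(\delta^3s,\ \delta^2t,\ 1\bigr).
\end{equation}
This is a diffeomorphism from $\R^4$ onto the open set of all non-horizontal lines. For constraints $f$ and $g$ as in Lemma~\ref{lem:form}, we place the points
\begin{align*}
p_f&=\Bigl(\sigma\sqrt{1-\delta^4\kappa^2+\delta^6(e-c^2)},\ \ \delta^2\kappa,\ \ -\sigma\delta^3c\Bigr),\\
p_g&=\Bigl(0,\ \ \sigma\sqrt{1+\delta^4(e-c^2)},\ \ -\sigma\delta^2c\Bigr).
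\end{align*}
The constraints $A_l$, $B_j^\pm$ and $C_i$ thus become three tiny clusters, near $(-1,0,0)$, $(1,0,0)$ and $(0,1,0)$, respectively.

\begin{lemma}\label{lem:distance}
We have $\dist(p_f,\ell)^2=1+\delta^6\bigl(f+O(\delta)\bigr)$ and $\dist(p_g,\ell)^2=1+\delta^4\bigl(g+O(\delta)\bigr)$.
\end{lemma}
\begin{proof}
For any point $p$ we have
\[
\dist(p,\ell)^2=|p|^2-2\,p\cdot a+|a|^2-\frac{(p\cdot v-a\cdot v)^2}{|v|^2}.
\]
From~\eqref{eq:line} we get
\begin{equation}\label{eq:small}
|a|^2=O(\delta^8),\qquad a\cdot v=O(\delta^6),\qquad |v|^2=1+O(\delta^4).
\end{equation}
Our points satisfy $p\cdot v=O(\delta^2)$, and therefore
\begin{equation}\label{eq:distance}
\dist(p,\ell)^2=|p|^2-2\,p\cdot a-(p\cdot v)^2+O(\delta^8).
\end{equation}
The lemma follows by substituting
\begin{align*}
|p_f|^2&=1+\delta^6e, & -2\,p_f\cdot a&=\delta^6(\sigma X+\kappa w)+O(\delta^{10}), & p_f\cdot v&=\sigma\delta^3(s-c)+O(\delta^4),\\
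|p_g|^2&=1+\delta^4e, & -2\,p_g\cdot a&=\delta^4\sigma w+O(\delta^8), & p_g\cdot v&=\sigma\delta^2(t-c)+O(\delta^6)
\end{align*}
into~\eqref{eq:distance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ consist of the points placed for the $4m+2$ constraints. The line $\ell$ is a transversal exactly if none of the functions
\[
\delta^{-6}\bigl(\dist(p_f,\ell)^2-1\bigr),\qquad \delta^{-4}\bigl(\dist(p_g,\ell)^2-1\bigr)
\]
is positive. By Lemma~\ref{lem:distance}, these functions differ from $f$ and $g$ by $O(\delta)$. By Lemmata~\ref{lem:boundary}--\ref{lem:stable}, all $m^3$ boxes $Q_{ijl}$ are cages for them when $\delta$ is small enough. The boxes are compact subsets of an open set of lines, so a connected set of lines can leave a box only through its boundary. Their vertices therefore lie in $m^3$ distinct components of $\T(P)$. Each vertex is a line tangent to exactly four balls.

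The point of $\ell$ closest to $p\in P$ is at distance $|(p-a)\cdot v|/|v|$ from $a$. On the boxes, this is at most a constant times $\delta^2$. For small $\delta$, the segment of length $L/2$ centered at $a$ thus contains all these closest points in its interior, and it is representative whenever $\ell$ is a transversal.

Finally, fix $\delta$. A small perturbation of $P$ changes the above functions, their derivatives and the closest points only slightly, so Lemma~\ref{lem:stable} gives the last claim.
\end{proof}

Additional points close to the origin do not affect the lines in the boxes, so the construction extends to every $n$. By perturbation we may assume general position. Together with Lemma~\ref{lem:orientation} and the upper bound of~\cite{aas}, this yields the following.

\begin{corollary}\label{cor:main}
For $n$ unit balls in general position in $\R^3$, the worst-case numbers of faces, of vertices and of components of the space of transversals are all $\Omega(n^3)$ and $O(n^{3+\eps})$. For every $L>0$, there are $n$ points with $\Omega(n^3)$ components of feasible orientations, $\Omega(n^3)$ components of representative segments of length $L$, $\Omega(n^3)$ locally shortest representative segments, and $\Omega(n^3)$ locally thinnest enclosing cylinders.
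\end{corollary}

\subsection{Higher dimensions}

The construction uses two horizontal coordinates and the vertical axis. In $\R^d$, several copies can share the vertical axis.

\begin{theorem}\label{thm:higher}
For every fixed $d\geq3$ there are sets $P$ of $n$ points in $\R^d$ such that $\T(P)$ has $\Omega(n^{\lfloor3(d-1)/2\rfloor})$ components.
\end{theorem}
\begin{proof}
Split the first $d-1$ coordinates into $q=\lfloor(d-1)/2\rfloor$ pairs, with one coordinate left over if $d$ is even. Each pair gets its own four variables and its own copy of the constraints of Section~\ref{sec:rotation}. A leftover coordinate gets two variables $w,t$ and the constraints
\[
\pm w+1-(t-3i)^2,\qquad i=0,\dots,m,
\]
which have the form $g$. For these, each of the $m$ boxes $[-9,9]\times[3i,3i+3]$ with $0\leq i<m$ is a cage. Indeed, a feasible point in the box has $|w|\leq8$ and $t\notin\{3i,3i+3\}$, and $(0,3i+1)$ is a vertex.

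A product of cages in separate variables is a cage. The combined system of $O(m)$ constraints in $2d-2$ variables therefore has $m^{3q}$ cages with disjoint interiors if $d$ is odd, and $m^{3q+1}$ if $d$ is even. In both cases the exponent is $\lfloor3(d-1)/2\rfloor$.

Define $a$ and $v$ on each pair by the first two coordinates of~\eqref{eq:line}, and on a leftover coordinate by the second coordinate of~\eqref{eq:line}. Their last coordinates are $0$ and $1$. Place the point of each constraint as before, using its own horizontal coordinates and the last coordinate, with zeros elsewhere. The estimates~\eqref{eq:small} still hold, and hence so does~\eqref{eq:distance}. Since $p\cdot a$ and $p\cdot v$ involve only the variables of the copy to which $p$ belongs, Lemma~\ref{lem:distance} remains valid. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Lines Avoiding Disjoint Unit Balls}\label{sec:free}

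In this section, we consider \emph{free} lines, which miss all of the given balls. We can reuse the constraints of Section~\ref{sec:rotation}, because a line that passes a ball gains clearance quadratically when it moves sideways. This sideways motion takes over the role of the tilt. It also allows us to stretch the configuration vertically, which pulls the balls apart.

We now associate with $(x,w,s,t)$ the line $\ell$ through $a$ with direction $v$, where
\[
a=\bigl(\tfrac12\delta^6X,\ \delta^3s,\ 0\bigr),\qquad v=\bigl(\tfrac12\delta^8w,\ \delta^6t,\ 1\bigr).
\]
This again parametrizes the non-horizontal lines. Number the constraints by $\nu=1,\dots,4m+2$, and write them as in Lemma~\ref{lem:form}; recall that the $C_i$ have the form $g=w-(t-c)^2$. Depending on its form, constraint number $\nu$ gets the center
\begin{align*}
q_f&=\bigl(\sigma(1-\tfrac12\delta^6e),\ \delta^3c,\ \delta^{-4}k\bigr) && \text{with } k=\sigma\kappa\delta^2+\nu\delta^3,\quad\text{or}\\
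q_g&=\bigl(1,\ \delta^2c,\ \delta^{-4}k\bigr) && \text{with } k=1+\nu\delta^3 .
\end{align*}

\begin{lemma}\label{lem:free}
We have $\dist(q_f,\ell)^2=1-\delta^6\bigl(f+O(\delta)\bigr)$ and $\dist(q_g,\ell)^2=1-\delta^4\bigl(g+O(\delta)\bigr)$.
\end{lemma}
\begin{proof}
At height $\delta^{-4}k$, the line $\ell$ has the horizontal coordinates $\frac12\delta^6X+\frac12k\delta^4w$ and $\delta^3s+k\delta^2t$. The horizontal vectors from $\ell$ to $q_f$ and $q_g$ are therefore
\begin{align*}
o_f&=\Bigl(\sigma\bigl(1-\tfrac12\delta^6(\sigma X+\kappa w+e)\bigr)+O(\delta^7),\ \ \delta^3(c-s)+O(\delta^4),\ \ 0\Bigr),\\
o_g&=\Bigl(1-\tfrac12\delta^4w+O(\delta^6),\ \ \delta^2(c-t)+O(\delta^3),\ \ 0\Bigr).
\end{align*}
This gives $|o_f|^2=1-\delta^6f+O(\delta^7)$ and $|o_g|^2=1-\delta^4g+O(\delta^5)$. For either vector $o$, the squared distance from the center to $\ell$ is $|o|^2-(o\cdot v)^2/|v|^2=|o|^2+O(\delta^{12})$.
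\end{proof}

Combining this with Lemmata~\ref{lem:boundary}--\ref{lem:stable} gives the following theorem.

\begin{theorem}\label{thm:free}
For every $m\geq1$ there are $4m+2$ pairwise disjoint unit balls in $\R^3$ whose free lines form at least $m^3$ components. Moreover, at least $m^3$ lines are tangent to four of the balls and miss all others. The same holds after every sufficiently small perturbation.
\end{theorem}
\begin{proof}
For small $\delta$, the values of $k$ of any two constraints differ by at least $\delta^3$. The heights of the centers then differ by at least $1/\delta>2$, so the balls are disjoint.

The line $\ell$ is free exactly if all the functions $\delta^{-6}(1-\dist(q_f,\ell)^2)$ and $\delta^{-4}(1-\dist(q_g,\ell)^2)$ are negative. By Lemma~\ref{lem:free}, they differ from $f$ and $g$ by $O(\delta)$. For small $\delta$ the boxes $Q_{ijl}$ are therefore cages for these functions, also after a small perturbation of the centers. By Lemma~\ref{lem:stable}, the interior of each box contains a whole component of free lines. Its vertex is a line that touches four balls and misses the rest.
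\end{proof}

Hence the upper bound of $O(n^{3+\eps})$ for the free lines among $n$ unit balls~\cite{aaks} is tight up to the factor $n^\eps$, even if the balls are required to be arbitrarily far apart.

\section{Deciding Whether a Representative Segment Exists}\label{sec:hardness}

Corollary~\ref{cor:main} limits the algorithms that enumerate faces, components or local optima. In this section we give a weaker, conditional bound that applies to all algorithms. The \emph{Strong Exponential Time Hypothesis} (SETH)~\cite{impagliazzo} states that for every $\eps>0$ there is a $k$ such that satisfiability of $k$-CNF formulas with $N$ variables cannot be decided in $O(2^{(1-\eps)N})$ time. We first turn a formula into a covering problem.

\begin{lemma}\label{lem:cover}
Fix $k$ and $D$. From a $k$-CNF formula with $N$ variables we can compute, in time $2^{N/D+O(\sqrt N)}$, an integer $Z\geq2^{N/D}$ and a list of at least $Z$ non-constant affine functions on $\R^D$, with integer coefficients of $O(N)$ bits, such that the following holds.
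\begin{enumerate}
\item If the formula is satisfiable, then at some $y$ with $|y|\leq Z/2$ all listed functions have absolute value at least $4$.
\item Otherwise, at every $y$ with $|y|\leq Z$ some listed function has absolute value at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $N$ is large and that no clause is empty. Let $h=\lceil\sqrt N\rceil$ and $\beta=\lceil N/(Dh)\rceil$. Split the variables into $Dh$ blocks of at most $\beta$ variables, and assign $h$ blocks to each coordinate. Give every block its own prime between $2^\beta$ and $2^{\beta+1}$. An integer point $y$ encodes an assignment: a block with prime $q$ and coordinate $i(q)$ takes its truth values from the lowest bits of $y_{i(q)}\bmod q$. By the Chinese remainder theorem, every assignment is encoded by a point of $[0,M]^D$, where $M=2^{(\beta+1)h}$. We put $Z=2DM$.

For a clause, let $\Pi$ be the product of the at most $k$ primes of the blocks that it involves. Define $\lambda(y)=\sum_q(\Pi/q)\,y_{i(q)}$, summing over these primes. Modulo $q$ only one term remains, and its coefficient is invertible. So for an integer point $y$, the residues of $\lambda(y)$ tell us whether the clause is violated. The coefficients of $\lambda$ are non-negative and sum to at most $\Lambda=k2^{k(\beta+1)}$. With $\Gamma=16\Lambda$, we list
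\begin{itemize}
\item $4\lambda(y)-4\gamma$, for each clause and each integer $\gamma$ with $|\gamma|\leq\Lambda Z$ whose residues indicate a violation of that clause;
\item $\Gamma y_i-\gamma$, for each coordinate $i$ and each integer $\gamma$ with $|\gamma|\leq\Gamma Z$ that is at distance at least $4$ from every multiple of $\Gamma$.
\end{itemize}
There are $O(N^k)$ distinct clauses, so the list can be produced in the stated time. A point of $[0,M]^D$ that encodes a satisfying assignment proves the first claim.

For the second claim, let $|y|\leq Z$, and suppose that all functions of the second kind have absolute value more than $1$ at $y$. Then the integer nearest to $\Gamma y_i$ is within distance $3$ of a multiple of $\Gamma$. So there is an integer point $\bar y\in[-Z,Z]^D$ with $|y_i-\bar y_i|\leq4/\Gamma$ for all $i$. Its assignment violates some clause. For this clause we listed $\gamma=\lambda(\bar y)$, and $|4\lambda(y)-4\gamma|\leq16\Lambda/\Gamma=1$.
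\end{proof}

\begin{theorem}\label{thm:hard}
Let $d\geq3$ and $\eps>0$. Under SETH, no algorithm decides in $O(n^{d-1-\eps})$ time whether $n$ points in $\R^d$ have a representative segment, even if their coordinates are rationals of $O(\log n)$ bits.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cover} with $D=d-1$. For each listed function $\alpha\cdot y-\gamma$, put $z=(\alpha,-\gamma/Z)\in\R^d$. Since $|z|\geq1$, binary search finds a rational $\tau>0$ of $O(N)$ bits with
\[
2\leq Z\sqrt{|z|^2-\tau^2}\leq3 .
\]
Let $P$ consist of all the points $\pm z/\tau$, together with $\pm(0,\dots,0,2)$.

A representative segment exists exactly if a transversal exists. Since $P=-P$, the transversals of any one orientation form a convex set that is symmetric about the origin. So it suffices to consider lines through the origin. Such a line is within distance $1$ of the last two points exactly if it has a direction $v=(y,Z)$ with $|y|\leq Z/\sqrt3$. Its squared distance to $\pm z/\tau$ is $(|z|^2-(z\cdot v)^2/|v|^2)/\tau^2$, which is at most $1$ exactly if
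\[
|\alpha\cdot y-\gamma|\ \geq\ |v|\sqrt{|z|^2-\tau^2}.
\]
The right-hand side is always at least $2$, and it is at most $\frac32\sqrt5<4$ when $|y|\leq Z/2$. By Lemma~\ref{lem:cover}, a transversal thus exists exactly if the formula is satisfiable.

We have $n=2^{N/D+O(\sqrt N)}$ points. An algorithm with running time $O(n^{D-\eps})$, where we may assume $\eps\leq1$, would decide satisfiability in time $2^{(1-\eps/D)N+O(\sqrt N)}$ for every $k$. This contradicts SETH.
\end{proof}

\section{Conclusion}

We showed that the lines stabbing $n$ unit balls in $\R^3$, and the lines avoiding $n$ disjoint unit balls, can form $\Omega(n^3)$ connected components. This determines the worst-case complexity of both spaces up to a factor $n^\eps$. It also rules out a faster algorithm for the thinnest enclosing cylinder by way of a better combinatorial bound for congruent balls.

We did not determine the time needed to find a representative segment in $\R^3$. It lies between the conditional near-quadratic bound of Theorem~\ref{thm:hard} and $O(n^{3+\eps})$. The components in our construction have a product structure, so an algorithm that searches them implicitly might still run in subcubic time. For $d\geq4$, we also do not know whether the exponent in Theorem~\ref{thm:higher} is optimal. It is the sum of the $d-1$ degrees of freedom of the orientation and the exponent $\lfloor(d-1)/2\rfloor$ of the complexity of a polytope in $\R^{d-1}$. It would be interesting to know whether an upper bound of this shape holds for polytopes that depend on several parameters.

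\end{document}
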